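\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\de}{\delta_\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Selection models with space:\\ convergence and error estimates without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population structured by a trait and by a position, with or without small mutations, whose local colonies interact through a diffusing nutrient. In the long time scaling the population concentrates on the fittest traits. So far this was known for a growth rate which is affine in the nutrient and in the population size, under concavity, non-extinction and well-preparedness assumptions.

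For a parabolic nutrient we remove all these restrictions. The whole family converges strongly to the unique solution of a constrained Hamilton-Jacobi system, with the optimal error $\e\ln(1/\e)$.

For an elliptic nutrient and the affine growth rate, we show that fast time oscillations never persist. We prove uniqueness of the limit, with an error estimate, in bounded domains for all values of the parameters, and in the whole space when the population does not go extinct. In the latter case the error is again optimal.
\end{abstract}

\section{Setting the problem}\label{sec:pb}

Cells in a solid tumor do not all receive the same amount of nutrient, and thus different phenotypes may be selected at different places. A model for this mechanism was proposed in \cite{LLCEP}, and its asymptotic analysis was begun by Mirrahimi and Perthame \cite{MP}. We study it in the form
\begin{equation}\label{eq:n}
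\e\p_t n_\e=R(y,x,c_\e,\vr_\e)\,n_\e+\sigma\e^2\Delta_x n_\e,\qquad \vr_\e(y,t)=\int_\X n_\e(y,x,t)\,dx,
\end{equation}
where $y\in\Omega$ is the position and $x\in\X$ is the trait. The nutrient $c_\e(y,t)$ solves one of the equations
\begin{align}
\p_tc_\e-\Delta_yc_\e+(\lb+\vr_\e)c_\e&=\lb c_B,\qquad c_\e(y,0)=c^0(y),\label{eq:par}\\
-\Delta_yc_\e+(\lb+\vr_\e)c_\e&=\lb c_B,\label{eq:ell}
\end{align}
with constants $\lb,c_B>0$. Mutations are present when $\sigma=1$, and then $\X=\R^m$. They are absent when $\sigma=0$, and then $\X\subset\R^m$ is any closed convex set with nonempty interior. The domain $\Omega$ is either $\R^N$, or a smooth bounded domain with the homogeneous Dirichlet or Neumann condition. The growth rate in \cite{MP} is
\begin{equation}\label{eq:affine}
R=r(x)\,c-d(x)(1+\vr).
\end{equation}

Without the space variable, the limit $\e\to0$ is described through the unknown $u_\e=\e\ln n_\e$ by a Hamilton-Jacobi equation with a constraint \cite{DJMP,BP,BMP}. Uniqueness for this equation is due to \cite{BP} for separable growth rates, to \cite{MR} under concavity assumptions, and to Calvez and Lam \cite{CL} in the $BV$ class. Asymptotic extinction is studied in \cite{CEM}. Error estimates were obtained recently in the concave framework \cite{GMR}.

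With space, much less is known. The main theorem of \cite{MP} concerns \eqref{eq:par} and \eqref{eq:affine} with $\sigma=0$, $\Omega=\R$ and $\X=[0,1]$. It gives convergence, without a rate, when $r$, $-d$ and $u^0_\e$ are strictly concave, the initial data are at equilibrium and a non-extinction condition holds. Nonlinear growth rates are named there as beyond the reach of the method. For the elliptic coupling, \cite{MP} obtains only weak convergence, which does not identify the limit of $\vr_\e c_\e$. Jabin and Schram \cite{JS} overcame this difficulty, with mutations and in a bounded domain, by comparing the solution with metastable states. Their theorem (we refer to the arXiv version) keeps the concavity and non-extinction assumptions, requires $\vr_\e^0$ to be close to the metastable state, and gives convergence along subsequences.

\medskip
Our assumptions are the following. All data are Borel functions of $y$. There are constants $K^0$ and $\vr_M>0$ such that, for $0\le c\le c_B$ and $0\le\vr\le\vr_M$,
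\begin{equation}\label{as:R}
\|R(y,\cdot)\|_{C^2_{x,c,\vr}}\le K^0,\qquad \p_\vr R\le-1/K^0,\qquad R(y,x,c,\vr_M)\le0 .
\end{equation}
Let $\omega(y)\equiv1$, or, if $\Omega=\R^N$, either $\omega\equiv1$ or $\omega(y)=1+|y|$. The initial data $n^0_\e=e^{u^0_\e/\e}$ satisfy
\begin{equation}\label{as:u}
|\nabla_xu^0_\e|\le K^0,\quad u^0_\e\le K^0-\frac{|x|}{K^0},\quad \vr^0_\e\le\vr_M,\quad
\eta_\e:=\sup_{y,x}\frac{|u^0_\e-u^0|}{\omega(y)}\underset{\e\to0}{\longrightarrow}0 .
\end{equation}
The second choice of $\omega$ covers bounded data which converge locally uniformly, as in \cite{MP}. In the parabolic case we also assume
\begin{equation}\label{as:c}
c^0\in W^{1,\infty}(\Omega),\qquad 0\le c^0\le c_B,\qquad c^0=0\text{ on }\p\Omega\text{ in the Dirichlet case.}
\end{equation}

To describe the limit, we associate with a measurable pair $(\vr,c)$, with values in $[0,\vr_M]\times[0,c_B]$, the function
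\begin{equation}\label{eq:U}
U[\vr,c](y,x,t)=\sup_{\Gamma(t)=x}\Big\{u^0(y,\Gamma(0))+\int_0^t\Big(R\big(y,\Gamma(s),c(y,s),\vr(y,s)\big)-\tfrac14|\dot\Gamma(s)|^2\Big)ds\Big\},
\end{equation}
where only the constant path is allowed if $\sigma=0$. It is the viscosity solution of $\p_tu=\sigma|\nabla_xu|^2+R$ with initial datum $u^0$. We say that $(\vr,c)$ solves the {\em limiting problem} if it satisfies the nutrient equation and if, for every $y$,
\begin{equation}\label{eq:limit}
u=U[\vr,c],\qquad \max_xu\le0,\qquad \vr\,\max_xu=0\quad\text{for a.e. }t.
\end{equation}
The nutrient equations are understood in integral form (Duhamel's formula or the resolvent), so that $c$ is continuous in $y$. Two solutions are identified when, for every $y$, they agree for a.e.\ $t$. For $0<\e\le1/3$ we set
\[
\de=\e\ln\frac1\e,\qquad
\mathcal E_\e(y,T)=\sup_{x\in\X,\ t\le T}|u_\e-u|+\int_0^T\big(|\vr_\e-\vr|^2+|c_\e-c|^2\big)\,dt .
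\]

\begin{theorem}[Parabolic case]\label{th:1}
Assume \eqref{as:R}--\eqref{as:c}. The limiting problem with \eqref{eq:par} has a unique solution $(\vr,c)$ whose total variation in time is bounded, uniformly in $y$, on bounded time intervals. For all $T>0$, the solutions of \eqref{eq:n}--\eqref{eq:par} satisfy
\begin{equation}\label{eq:rate}
\mathcal E_\e(y,T)\le K(T)\,(\de+\eta_\e)\,\omega(y),\qquad y\in\Omega,
\end{equation}
and $c_\e\to c$ locally uniformly. The order $\de$ cannot be improved, either for $u_\e$ or for $\vr_\e$.

Moreover, for every $y$, any weak limit of $n_\e(y,\cdot,\cdot)$ has, for a.e.\ $t$, mass $\vr(y,t)$ and is carried by
\begin{equation}\label{eq:Z}
Z(y,t):=\{x:\ u(y,x,t)=0\}\subset\{x:\ R(y,x,c(y,t),\vr(y,t))=0\}.
\end{equation}
If $Z(y,t)$ has at most one point $X(y,t)$ for a.e.\ $t$, then $n_\e\rightharpoonup\vr(y,t)\,\delta(x-X(y,t))$.
\end{theorem}

Under the assumptions of \cite{MP}, $u$ is strictly concave in $x$ and we recover the Dirac mass found there. The continuity of $X$ and $\vr$ proved in \cite{MP} relies on concavity, and we do not claim it in general.

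The proof does not use compactness in $y$. We compare any two approximate solutions through the time primitives of $\vr$ and $c$. This requires a $BV$ bound in time, which we obtain by estimating $\vr_\e$ and $c_\e$ together.

The elliptic case needs other ideas, and its statement is given in Section~\ref{sec:elliptic}. There we remove the concavity, non-extinction and smallness assumptions of \cite{JS}, and we add uniqueness and a rate. Section~\ref{sec:prel} gathers estimates common to both couplings. Theorem~\ref{th:1} is proved in Section~\ref{sec:limit}, except for the $BV$ bound, which is the object of Section~\ref{sec:unif}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminary estimates}\label{sec:prel}

We fix $T>0$ and work on $[0,T]$. The letter $K$ denotes constants which depend on $T$ and on the data, but not on $\e$ or $y$. A dot is a time derivative, and we often omit $y$. For fixed $\e$, the solution is given by a standard fixed point argument. The maximum principle and the integral of \eqref{eq:n} in $x$ give
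\[
0\le c_\e\le c_B,\qquad 0<\vr_\e\le\vr_M .
\]

We use some classical properties of $U=U[\vr,c]$. The supremum in \eqref{eq:U} is attained, and optimal paths are $K$-Lipschitz. The function $U$ is $K$-Lipschitz in $(x,t)$, satisfies $U\le K-|x|/K^0$, and depends in a Lipschitz way on $(\vr,c)\in L^1(0,T)^2$. For $s<t$, dynamic programming gives
\begin{align}
U(x,t)&\ge U(x,s)+\int_s^tR(x,c,\vr),\label{eq:dp1}\\
U(x,t)&\le U(x',s)+\int_s^tR(x',c,\vr)+K(t-s)^2\quad\text{for some $x'$ with }|x'-x|\le K(t-s).\label{eq:dp2}
\end{align}
Let $U_\e$ be defined by \eqref{eq:U} with $(u^0_\e,\vr_\e,c_\e)$ in place of $(u^0,\vr,c)$. Then $|U_\e-U[\vr_\e,c_\e]|\le\eta_\e\omega$.

\begin{lemma}\label{lm:est}
For both couplings,

(i) $|u_\e-U_\e|\le K\de$;

(ii) for some constant $K_1$, we have $U_\e\le K_1\de$ and $\int_{\{U_\e<-K_1\de\}}n_\e\,dx\le K_1\e$.
\end{lemma}

Part (i) is a version of the optimal vanishing viscosity estimate of Chaintron and Daudin \cite{CD}, see also \cite{CG}. We give a proof by their entropy method, because the constant must not depend on the time regularity of $\vr_\e$.

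\begin{proof}
(i) If $\sigma=0$, then $u_\e=U_\e$. Otherwise $\p_tu_\e=\e\Delta u_\e+|\nabla u_\e|^2+V$, where $V=R(y,x,c_\e,\vr_\e)$ is bounded in $C^2_x$. By mollification we may assume that the data are smooth in $x$. The maximum principle gives $|\nabla u_\e|\le K$.

The function $\psi=\Delta u_\e$ satisfies $\p_t\psi\ge\e\Delta\psi+2\nabla u_\e\cdot\nabla\psi+\frac2m\psi^2-K$, and thus $\psi\ge-K/t$. Along any path we therefore have $\frac d{ds}u_\e(\Gamma(s),s)\ge V-\frac14|\dot\Gamma|^2-K\e/s$. For $t\le\e$, comparison with the heat equation gives $u_\e\ge u^0_\e-K\e\ge U_\e-2K\e$. Integrating along an optimal path from time $\e$, we find $u_\e\ge U_\e-K\de$.

For the upper bound, fix $(x_0,t)$. Let $\mu$ solve $-\p_s\mu=\e\Delta\mu-2\,\mathrm{div}(\mu\nabla u_\e)$ on $(0,t)$, where $\mu(t)$ is the Gaussian density with center $x_0$ and variance $\e^2$. The Lipschitz function $w=u_\e-U_\e$ satisfies $\p_sw=\e\Delta u_\e+2\nabla u_\e\cdot\nabla w-|\nabla w|^2$ a.e. Integrating by parts,
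\[
\frac d{ds}\int\mu\Big(w-\frac\e2\ln\mu\Big)=\int\Big(\e\nabla\mu\cdot\nabla w-\mu|\nabla w|^2-\frac{\e^2}2\frac{|\nabla\mu|^2}\mu\Big)\le0 .
\]
At time $t$ we have $\int\mu\ln\mu\le K\ln(1/\e)$ and $\int\mu w\ge w(x_0,t)-K\e$. At time $0$ we have $w=0$, and $\int\mu\ln\mu\ge-K$ because the bounded drift keeps $\int|x-x_0|^2\mu$ bounded. Hence $w(x_0,t)\le K\de$.

(ii) By (i), $u_\e\le K-|x|/K^0$. A point $x$ where $u_\e\ge0$ thus lies in a fixed ball, and $|B(x,\e)\cap\X|\ge\e^m/K$. The Lipschitz bound gives $\vr_M\ge\e^me^{u_\e(x,t)/\e}/K$, so that $u_\e\le K\de$. Next, if $K_1$ is large, $n_\e\le\e$ on $\{U_\e<-K_1\de\}$. Outside a large fixed ball the mass of $n_\e$ is at most $Ke^{-1/\e}$. This proves (ii).
\end{proof}

\section{The limiting problem}\label{sec:limit}

We prove Theorem~\ref{th:1}. We use the following bound, established in Section~\ref{sec:unif}:
\begin{equation}\label{eq:BV}
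\int_0^T\big(|\p_t\vr_\e|+|\p_tc_\e|\big)(y,t)\,dt\le K\qquad\text{for all }y\in\Omega .
\end{equation}

\step{First step. Approximate solutions.}
We say that $(\vr,c)$ is {\em $\gamma$-admissible} at $y$ if $\max_xU[\vr,c]\le\gamma$ for all $t$, and $\max_xU[\vr,c]\ge-\gamma$ for a.e.\ $t$ such that $\vr(t)>\gamma$. For $\gamma=0$ this is \eqref{eq:limit}. By Lemma~\ref{lm:est}, $(\vr_\e,c_\e)$ is $\gamma$-admissible with $\gamma=K_1\de+\eta_\e\omega(y)$.

Throughout the paper, given two pairs $(\vr_i,c_i)$, we write
\[
u_i=U[\vr_i,c_i],\qquad \xi=\int_0^t(c_1-c_2)\,ds,\qquad \pi=\int_0^t(\vr_1-\vr_2)\,ds,\qquad \xi^*(t)=\sup_{s\le t}|\xi(s)| .
\]
When the pairs have total variation at most $K$ in time, an integration by parts gives
\begin{equation}\label{eq:interp}
\int_0^t\big(|\vr_1-\vr_2|^2+|c_1-c_2|^2\big)\,ds\le K\sup_{s\le t}(|\pi|+|\xi|).
\end{equation}

\step{Second step. Stability for fixed $y$.}
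The integration by parts below comes from \cite{CL}. We make it quantitative, and we allow for extinction and for a variable environment.

\begin{lemma}\label{lm:HJ}
If two pairs are $\gamma$-admissible at $y$ and have total variation at most $K$, then
\[
|\pi(t)|+\sup_x|u_1-u_2|(x,t)\le K\big(\gamma+\xi^*(t)\big).
\]
\end{lemma}

\begin{proof}
Define the measure $\mu=ds+\sum_i(|d\vr_i|+|dc_i|)$. Along a $K$-Lipschitz path $\Gamma$, the mean value formula gives
\[
R(\Gamma,c_1,\vr_1)-R(\Gamma,c_2,\vr_2)=a\dot\xi-b\dot\pi,\qquad b\ge1/K^0,\qquad |a|+b\le K,\qquad |da|+|db|\le K\mu .
\]
Since $\xi$ and $\pi$ are continuous and vanish at $0$,
\begin{equation}\label{eq:ibp}
\Big|\int_0^t(a\dot\xi-b\dot\pi)\,ds+b(t-)\pi(t)\Big|\le K\xi^*(t)+K\int_{[0,t)}|\pi|\,d\mu .
\end{equation}
Suppose first that $\max_xu_1(\cdot,t)\ge-\gamma$. Take $\Gamma$ optimal for $u_1$ at a maximum point $x$, and use it as a competitor for $u_2$. Then $-2\gamma\le(u_1-u_2)(x,t)\le\int_0^t(a\dot\xi-b\dot\pi)$, and therefore
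\begin{equation}\label{eq:pi}
\pi(t)\le K\Big(\gamma+\xi^*(t)+\int_{[0,t)}|\pi|\,d\mu\Big).
\end{equation}
For a general $t$, let $t'\le t$ be the last time at which $\max_xu_1\ge-\gamma$, with $t'=0$ if there is none. As $\vr_1\le\gamma$ a.e.\ on $(t',t)$, we have $\pi(t)\le\pi(t')+T\gamma$. So \eqref{eq:pi} holds for all $t$, and by symmetry it holds for $-\pi$.

We now use Gronwall's lemma for measures \cite[Appendix, Theorem 5.1]{EK}: a bounded function with $0\le\phi(t)\le\alpha+\int_{[0,t)}\phi\,d\nu$ satisfies $\phi(t)\le\alpha e^{\nu([0,t))}$. This bounds $\pi$. The bound on $u_1-u_2$ follows from \eqref{eq:ibp} applied to optimal paths.
\end{proof}

\step{Third step. Stability of the coupled system.}
Suppose that the two pairs solve \eqref{eq:par}, have total variation at most $K$, and are $\gamma\omega(y)$-admissible at each $y$. Integrating the difference of the equations in time, we get
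\[
\p_t\xi-\Delta\xi+\lb\xi=-\int_0^t(\vr_1\dot\xi+c_2\dot\pi)\,ds,\qquad\xi(\cdot,0)=0 .
\]
After an integration by parts and by Lemma~\ref{lm:HJ}, the right hand side is bounded by $K(\gamma\omega+\xi^*)$. Since $e^{s\Delta}\omega\le K\omega$, Duhamel's formula shows that $M(t)=\sup_y\xi^*(y,t)/\omega(y)$ satisfies $M(t)\le K\int_0^t(\gamma+M)$. Hence $M\le K\gamma$. With Lemma~\ref{lm:HJ} and \eqref{eq:interp}, we obtain
\begin{equation}\label{eq:stab}
\sup_{x,t}|u_1-u_2|+\int_0^T\big(|\vr_1-\vr_2|^2+|c_1-c_2|^2\big)\,dt\le K\gamma\,\omega(y).
\end{equation}

\step{Fourth step. Convergence and uniqueness.}
Taking $\gamma=0$ in \eqref{eq:stab} proves uniqueness. Applying \eqref{eq:stab} to the solutions with parameters $\e$ and $\e'$ shows that $(\vr_\e,c_\e)(y,\cdot)$ is a Cauchy family in $L^2(0,T)$ for each $y$. Its limit $(\vr,c)$ inherits the bound \eqref{eq:BV} on the total variation, and it solves \eqref{eq:par} by dominated convergence.

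For each $y$, $U[\vr_\e,c_\e]\to U[\vr,c]$ uniformly, and admissibility gives $\int_0^T\vr_\e|\max_xU[\vr_\e,c_\e]|\,dt\to0$. Thus \eqref{eq:limit} holds. Letting $\e'\to0$ and using Lemma~\ref{lm:est}(i), we obtain \eqref{eq:rate}. The functions $c_\e$ are uniformly H\"older continuous by parabolic regularity, so they converge locally uniformly.

\step{Fifth step. Concentration.}
By Lemma~\ref{lm:est}, the measures $n_\e\,dx\,dt$ are tight and their limits are carried by $\{u=0\}$. The mass of a limit is $\vr$, since $\vr_\e\to\vr$. Let $t>0$ be a Lebesgue point of $(\vr,c)(y,\cdot)$, and let $u(x,t)=0$. As $u\le0$, inequality \eqref{eq:dp1} on $[t,t+h]$ gives $R(x,c(t),\vr(t))\le0$ when $h\to0$. Inequality \eqref{eq:dp2} on $[t-h,t]$ gives the opposite sign. This proves the inclusion in \eqref{eq:Z}, for any pair which satisfies \eqref{eq:limit}.

\step{Sixth step. The rate is optimal.}
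Take $\Omega=\R^N$, $\X=\R$, $\sigma=0$, $R=2c-1-\vr$, $\lb=c^0=1$, $c_B=2$ and $u^0_\e=u^0=-|x|$. Then $\eta_\e=0$, and the limit is $\vr=c=1$, $u=-|x|$. We have $\vr_\e\le2\e e^{3t/\e}\le2\sqrt\e$ for $t\le\de/6$, so that $\int_0^T|\vr_\e-\vr|^2\ge\de/7$ for small $\e$. Also $u_\e-u=\e\ln(\vr_\e/2\e)$, which is at least $\de-K\e$ whenever $\vr_\e\ge1/2$. This ends the proof of Theorem~\ref{th:1}.

\section{Uniform estimates in time (parabolic case)}\label{sec:unif}

We prove \eqref{eq:BV} and drop the index $\e$. Set $h=\lb c_B-(\lb+\vr)c$. Duhamel's formula gives
\begin{equation}\label{eq:duh}
\p_tc(t)=\p_te^{t\Delta}c^0+e^{t\Delta}h(0)+\int_0^te^{s\Delta}\p_th(t-s)\,ds ,
\end{equation}
and $\|\p_te^{t\Delta}c^0\|_\infty\le Kt^{-3/4}$ by \eqref{as:c}. For fixed $\e$, $\vr$ is Lipschitz in $t$, uniformly in $y$. The same formula for difference quotients then gives $\|\p_tc(t)\|_\infty\le K_\e t^{-3/4}$, which justifies the computations below.

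\step{First step. The nutrient controls the population.}
We adapt the argument of \cite{BP,BMP}, in a form which needs no lower bound on $\vr$. Write $\langle\phi\rangle=\int\phi n\,dx/\vr$ and $g=\langle R\rangle=\e\dot\vr/\vr$. Then
\[
\dot g=\frac{\langle R^2\rangle-\langle R\rangle^2}\e+\sigma\e\langle\Delta_xR\rangle+\langle\p_cR\rangle\dot c+\langle\p_\vr R\rangle\dot\vr .
\]
The first term is nonnegative, and $\dot\vr$ has the sign of $g$. The negative parts therefore satisfy
\[
\frac d{dt}g_-+\frac{(\dot\vr)_-}{K^0}\le K+K|\dot c|\qquad\text{a.e.}
\]
Since $g$ and $\vr$ are bounded, $\int_0^t|\dot\vr|\le K+K\int_0^t|\dot c|$ for every $y$.

\step{Second step. Closing the estimate.}
Let $W(t)=\sup_y\int_0^t|\dot c(y,s)|\,ds$. The first step gives $\int_0^t|\dot h(y,s)|\,ds\le K(1+W(t))$. We take absolute values in \eqref{eq:duh} and integrate in time, for fixed $y$. As $e^{s\Delta}$ is positive and $e^{s\Delta}1\le1$, Fubini's theorem yields
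\[
W(t)\le K+K\int_0^t\big(1+W(t-s)\big)\,ds .
\]
Hence $W(T)\le K$, and \eqref{eq:BV} follows.

\section{Elliptic coupling}\label{sec:elliptic}

With \eqref{eq:ell}, the nutrient reacts instantly and the argument of Section~\ref{sec:unif} is lost. We now use the growth rate \eqref{eq:affine}, and we assume
\begin{equation}\label{as:rd}
r,d\text{ are bounded in }C^2(\X),\qquad \inf r>0,\qquad\inf d>0,\qquad \vr_M\ge c_Bf_M-1,
\end{equation}
where $f=r/d$, $f_m=\inf f$ and $f_M=\sup f$. Then \eqref{as:R} holds. In one part of the theorem we also use the non-extinction condition of \cite{MP}:
\begin{equation}\label{as:ne}
\Omega=\R^N,\qquad c_m:=\frac{\lb c_B}{\lb+\vr_M},\qquad\vr_m:=f_mc_m-1>0,\qquad\vr^0_\e\ge\vr_m .
\end{equation}
It implies $c_\e\ge c_m$ by the maximum principle, and then $\vr_\e\ge\vr_m$ by integration of \eqref{eq:n}.

\begin{theorem}[Elliptic case]\label{th:2}
Assume \eqref{as:u} and \eqref{as:rd}, and consider the system \eqref{eq:n}, \eqref{eq:ell}, \eqref{eq:affine}.

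(i) If $\Omega$ is bounded, the limiting problem has a unique solution, and $\mathcal E_\e(y,T)\le K(T)(\de^{1/4}+\eta_\e)$.

(ii) If \eqref{as:ne} holds, the limiting problem has a unique solution and \eqref{eq:rate} holds. The order $\de$ is optimal.

(iii) If $\Omega=\R^N$, with no further assumption, any sequence $\e\to0$ has a subsequence along which $\mathcal E_\e(\cdot,T)\to0$ locally uniformly for all $T$, for some solution of the limiting problem.

\noindent
In all cases $c$ is nonincreasing in $t$, and $\vr=(Fc-1)_+$ for a function $F$ which is nondecreasing in $t$. The statements of Theorem~\ref{th:1} on the weak limits of $n_\e$ remain true.
\end{theorem}

Here uniqueness holds among all measurable solutions, with no $BV$ assumption. The idea is that selection can only increase $f$, however fast the nutrient oscillates. This is a local form of the pessimization principle (see \cite{CL}). We first show that the solution stays close to a pair built on such an increasing quantity, and then we compare two of these pairs.

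We set $\G=(\lb-\Delta)^{-1}$, so that $|(b-\Delta)^{-1}g|\le\G|g|$ whenever $b(y)\ge\lb$. Integrating $r(\Gamma)\dot\xi-d(\Gamma)\dot\pi$ by parts along optimal paths gives, for any two pairs,
\begin{equation}\label{eq:L}
\big|(u_1-u_2)(x,t)-r(x)\xi(t)+d(x)\pi(t)\big|\le K\int_0^t(|\xi|+|\pi|)\,ds .
\end{equation}

\step{First step. Monotone pairs.}
Let $f_0=\min(f_m,1/c_B)$, and let $F(y,t)\in[f_0,f_M]$ be nondecreasing in $t$. The {\em monotone pair} associated with $F$ is the solution of
\begin{equation}\label{eq:mono}
-\Delta\bar c+(\lb+\bar\vr)\bar c=\lb c_B,\qquad\bar\vr=(F\bar c-1)_+,\qquad0\le\bar c\le c_B .
\end{equation}
This is a variant of the metastable states of \cite{JS}. Since $(F\bar c-1)_+\bar c$ is nondecreasing in $\bar c$ and in $F$, the solution exists, is unique, and $\bar c$ is nonincreasing in $t$. In particular, monotone pairs have total variation at most $K$. Changing $F$ into $F'$ changes $\bar c$ by at most $c_B^2\,\G|F-F'|$.

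\begin{lemma}\label{lm:relax}
Let $(\vr,c)$ solve \eqref{eq:ell}, and set $p=\vr-\bar\vr$, $z=c-\bar c$. If
\[
\int_0^t\Big[p\,(Fc-1-\vr)+\frac{p^2}2\Big]ds\ge-\gamma\qquad\text{for all }y\in\Omega,\ t\le T,
\]
then $\int_0^T(p^2+z^2)\,dt\le K\gamma$ for all $y$.
\end{lemma}

\begin{proof}
We have $Fc-1-\vr=Fz-p-(F\bar c-1)_-$ and $p\,(F\bar c-1)_-\ge0$. Thus
\begin{equation}\label{eq:pz}
\int_0^t\Big(Fpz-\frac{p^2}2\Big)ds\ge-\gamma .
\end{equation}
The weight $\bar c/F$ is bounded, nonnegative and nonincreasing, so the second mean value theorem gives $\int_0^T\bar c\,pz\ge-K\gamma$. Now $-\Delta z+(\lb+\vr)z=-\bar cp$. Multiplying by $z$, we see that $Y=\int_0^Tz^2dt$ satisfies $-\frac12\Delta Y+\lb Y\le K\gamma$. Hence $Y\le K\gamma$ by the maximum principle, and \eqref{eq:pz} bounds $\int_0^Tp^2$.
\end{proof}

\step{Second step. Absence of oscillations.}
We say that a monotone pair has property $(P_\gamma)$ if $\bar u=U[\bar\vr,\bar c]\le\gamma$ and if, whenever $\bar\vr(y,t)>0$, there is $x$ with $f(x)=F(y,t)$ and $\bar u(y,x,t)\ge-\gamma$. Such a pair is $\gamma$-admissible.

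\begin{lemma}\label{lm:gen}
For each $\e$ there is a monotone pair with property $(P_\gamma)$, $\gamma=K\de^{1/4}+\eta_\e\omega(y)$, such that
\[
\int_0^T\big(|\vr_\e-\bar\vr|^2+|c_\e-\bar c|^2\big)dt\le K\de^{1/2}\qquad\text{for all }y.
\]
Every solution of the limiting problem is a monotone pair with property $(P_0)$.
\end{lemma}

\begin{proof}
We record the best trait which has been present up to time $t$:
\[
F(y,t)=\max\Big(\{f_0\}\cup\big\{f(x):\ U_\e(y,x,s)\ge-K_1\de\ \text{ for some }s\le t\big\}\Big).
\]
The maximum is attained by compactness. By \eqref{eq:n} and Lemma~\ref{lm:est}(ii),
\[
\e\frac d{dt}\int\frac{n_\e}d\,dx=\int(fc_\e-1-\vr_\e)n_\e\,dx+O(\e^2)\le\vr_\e(Fc_\e-1-\vr_\e)+K\e ,
\]
and therefore
\begin{equation}\label{eq:low}
\int_0^t\vr_\e(Fc_\e-1-\vr_\e)\,ds\ge-K\e .
\end{equation}

Next, let $h\in(0,1]$ and $a_j=f_0+jh$. Let $I_j$ be the interval of times where $a_j\le F<a_j+h$. If $j\ge1$ and $I_j\ne\emptyset$, then at its left endpoint $\tau_j$ there is $x$ with $f(x)\ge a_j$ and $U_\e(x,\tau_j)\ge-K_1\de$. By \eqref{eq:dp1} and $U_\e\le K_1\de$,
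\[
\int_{\tau_j}^t(a_jc_\e-1-\vr_\e)\,ds\le K\de\qquad\text{for all }t\ge\tau_j .
\]
On $I_j$ we have $\bar\vr(Fc_\e-1-\vr_\e)=(a_j\bar c-1)_+(a_jc_\e-1-\vr_\e)+O(h)$. The weight $(a_j\bar c-1)_+$ is nonincreasing, and it vanishes for $j=0$. Summing over the $O(1/h)$ intervals, we get
\begin{equation}\label{eq:up}
\int_0^t\bar\vr\,(Fc_\e-1-\vr_\e)\,ds\le K\Big(\frac\de h+h\Big).
\end{equation}
We choose $h=\de^{1/2}$, subtract \eqref{eq:up} from \eqref{eq:low}, and apply Lemma~\ref{lm:relax}. This gives the $L^2$ bound.

It follows that $|\bar u-U_\e|\le K\de^{1/4}+\eta_\e\omega$. If $\bar\vr(t)>0$, then $F(t)>f_0$. So $F(t)=f(x)$ for some $x$ and some $s\le t$ with $U_\e(x,s)\ge-K_1\de$. On $[s,t]$ we have $F=f(x)$ and $\bar c\ge\bar c(t)$, hence $R(x,\bar c,\bar\vr)=0$. By \eqref{eq:dp1}, $\bar u(x,t)\ge\bar u(x,s)$, and $(P_\gamma)$ follows.

For a solution of the limiting problem we argue in the same way, with $u$ in place of $U_\e$ and $0$ in place of $\de$. By \eqref{eq:limit} and \eqref{eq:Z}, $\vr(Fc-1-\vr)\ge0$ for a.e.\ $t$, which replaces \eqref{eq:low}. Then we let $h\to0$ in \eqref{eq:up}.
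\end{proof}

\step{Third step. A sharper estimate without extinction.}

\begin{lemma}\label{lm:sharp}
Under \eqref{as:ne}, for each $\e$ there is a monotone pair with $F\ge f_m$ such that $p=\vr_\e-\bar\vr$ and $z=c_\e-\bar c$ satisfy
\[
\int_0^T(p^2+z^2)\,dt+\sup_{t\le T}\Big(\Big|\int_0^tp\,\Big|+\Big|\int_0^tz\,\Big|\Big)\le K\e\qquad\text{for all }y.
\]
\end{lemma}

\begin{proof}
We drop the index $\e$. Define $\theta(y,t)$, $\tilde n$ and $\tilde F(y,t)$ by
\[
\tilde n=n\,e^{-d(x)\theta},\qquad\int\frac{\tilde n}d\,dx=1,\qquad\tilde F=\frac{\int f\tilde n\,dx}{\int\tilde n\,dx}.
\]
Since $\vr_m\le\vr\le\vr_M$, $\theta$ is bounded and $\tilde n$ is comparable to $n$. For $\phi(x)$ bounded in $C^2$,
\[
\e\int\phi\,\p_t\tilde n\,dx=\int\phi\,d\,(fc-1-\vr-\e\dot\theta)\,\tilde n\,dx+O(\e^2).
\]
Taking $\phi=1/d$, and then $\phi=f-\tilde F$, we find
\begin{equation}\label{eq:theta}
\e\dot\theta=\tilde Fc-1-\vr+O(\e^2),\qquad \e\,\p_t\tilde F\int\tilde n\,dx=c\int d\,(f-\tilde F)^2\tilde n\,dx+O(\e^2).
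\end{equation}
Hence $F(t)=\max_{s\le t}\tilde F(s)$ satisfies $|F-\tilde F|\le K\e$ and $\int_0^T\!\int(f-F)^2n\,dx\,dt\le K\e$. The associated monotone pair is Lipschitz in $t$ for fixed $\e$, and $\bar\vr=F\bar c-1\ge\vr_m$.

Define $\alpha(y,t)$ by $\int ne^{-d\alpha}dx=\bar\vr$, so that $|\alpha|\le K|p|$. Consider the bounded quantity
\[
H=\int\frac{1-e^{-d\alpha}}d\,n\,dx-\bar\vr\,\alpha .
\]
When we differentiate $H$, the terms containing $\dot\alpha$ cancel. We obtain
\begin{align*}
\e\dot H&=p\,(Fc-1-\vr)+c\int(f-F)(1-e^{-d\alpha})\,n\,dx-\e\alpha\,\p_t\bar\vr+O(\e^2)\\
&\le p\,(Fc-1-\vr)+\frac{p^2}2+K\int(f-F)^2n\,dx+K\e|\p_t\bar\vr|+K\e^2 .
\end{align*}
Lemma~\ref{lm:relax} applies with $\gamma=K\e$, and gives the $L^2$ bound.

By \eqref{eq:theta}, $Fz-p=Fc-1-\vr=\e\dot\theta+O(\e)$. With $b=\lb+\bar\vr+F\bar c$, the equation for $z$ reads $(b-\Delta)z=\bar c\,(Fz-p)-pz$. The function $\zeta=(b-\Delta)^{-1}(\e\bar c\,\theta)$ is $O(\e)$, and
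\[
(b-\Delta)(z-\dot\zeta)=g:=O(\e)-pz-\e\theta\,\p_t\bar c+\dot b\,\zeta,\qquad\sup_y\int_0^T|g|\,dt\le K\e .
\]
As $|z-\dot\zeta|\le\G|g|$, we get $|\int_0^tz|\le K\e$. Finally $\int_0^tp=\int_0^tFz+O(\e)=O(\e)$, because $F$ is monotone.
\end{proof}

\step{Fourth step. Stability in a bounded domain.}
Because of extinction, $\pi$ only obeys one-sided conditions, as in a Skorokhod problem. The next lemma is an infinite dimensional counterpart of the Lipschitz estimates of \cite{DI,KV}. The idea of a Lyapunov function defined as a maximum over the possible active sets comes from that theory. We fix $q=N+1$, so that $\G$ maps $L^q$ into $L^\infty$.

\begin{lemma}\label{lm:sko}
Let $\Omega$ be bounded, let $b(y)\ge\lb$ be bounded, $0\le a(y)\le K$, and $A=b-\Delta$. Let $v(y,t)$ be Lipschitz in $t\in[t_0,t_1]$, uniformly in $y$, with $v(\cdot,t_0)=0$. Set $\zeta=-A^{-1}(av)$. If $\dot v\,(v-\zeta)\le\Lambda|\dot v|$ a.e.\ on $\{a>0\}$, then $|\zeta|\le K\Lambda$. The constant depends only on $\Omega$, $\lb$ and the bound on $a$.
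\end{lemma}

\begin{proof}
We may take $\Lambda=1$. Write $\|z\|_A^2=\int(|\nabla z|^2+bz^2)$ on $H^1$ (on $H^1_0$ in the Dirichlet case). Let $\psi(L)=\beta L\ln(L/12)$ for $L\ge0$, with $\beta>0$ to be chosen. Define $V(t)=\max_{z,L}J(t,z,L)$, where
\begin{align*}
J&=\int a\max\big((v-z)^2,L\big)-\int az^2-\|z\|_A^2-\psi(L)\\
&=\int av^2+\|\zeta\|_A^2-\|z-\zeta\|_A^2+\int a\big(L-(v-z)^2\big)_+-\psi(L).
\end{align*}
By the second expression and Rellich's theorem, the maximum is attained, and the maximizers stay in a bounded set. Thus $V$ is Lipschitz. Moreover $\int av^2\le V$ and $V(t_0)\le K_\beta$.

Let $(z,L)$ be a maximizer at time $t$. Then $L>0$, since $\psi<0$ near $0$. Set $S=\{(v-z)^2\le L\}$. In the first expression for $J$, replace the maximum by its second argument on the fixed set $S$, and by its first argument outside $S$. This gives a smooth minorant $J_S$ of $J$, which coincides with $J$ at $(t,z,L)$. So $(z,L)$ is a critical point of $J_S$, that is,
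\[
\int_Sa=\psi'(L),\qquad A(z-\zeta)=a\,(v-z)\mathbf 1_S .
\]
The first relation gives $\psi'(L)\ge0$, and thus $L\ge12/e>4$. The inequality $J(t,z,L)\ge J(t,z,0)$ gives
\[
\int_Sa\,(v-z)^2\le L\psi'(L)-\psi(L)=\beta L .
\]
As $|v-z|\le\sqrt L$ on $S$, the second relation yields $\|z-\zeta\|_\infty\le K\beta^{1/q}\sqrt L\le\sqrt L/2$, once $\beta$ is fixed small enough.

Outside $S$, therefore, $v-\zeta$ has the sign of $v-z$ and $|v-\zeta|>1$. By assumption, $a\,\dot v\,(v-z)\le0$ there. For a.e.\ $t$, the function $J_S(\cdot,z,L)$ touches $V$ from below at a point where both are differentiable. Hence $\dot V=2\int_{\Omega\setminus S}a\,(v-z)\dot v\le0$, and $\int av^2\le K$ for all $t$.

Let $m_\zeta=\sup_{y,t}|\zeta|$. The assumption implies $|v|\le1+m_\zeta$ on $\{a>0\}$. Thus $m_\zeta\le K\sup_t\|av\|_{L^q}\le K(1+m_\zeta)^{1-2/q}$, which bounds $m_\zeta$.
\end{proof}

\begin{lemma}\label{lm:bdd}
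Let $\Omega$ be bounded and $\tau\le T$. Suppose that two monotone pairs satisfy, on $\Omega\times[0,\tau]$,
\begin{equation}\label{eq:onesided}
\pi\le F_1\xi+\Lambda\ \text{ where }\vr_1>0,\qquad\pi\ge F_2\xi-\Lambda\ \text{ where }\vr_2>0 .
\end{equation}
Then $|\xi|+|\pi|\le K\Lambda$ on $\Omega\times[0,\tau]$.
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. Set $M(t)=\Lambda+\sup_{y,\,s\le t}(|\xi|+|\pi|)$. The function $\pi$ can increase only where $\vr_1>0$, and decrease only where $\vr_2>0$. So \eqref{eq:onesided} implies
\begin{equation}\label{eq:pixi}
|\pi|\le\Lambda+f_M\xi^* .
\end{equation}
Let $\kappa\in(0,1)$; in this proof $K$ does not depend on $\kappa$. The function $\sum_i\int_\Omega(F_i-c_i)\,dy$ is bounded and nondecreasing. We can thus cut $[0,\tau]$ into at most $K/\kappa$ intervals $I=(t_0,t_1)$ on which the total variation $W(y)$ of $(\vr_1,c_1,\vr_2,c_2)$ satisfies $\int_\Omega W\le K\kappa$. It is enough to prove $M(t_1)\le KM(t_0)/\kappa$ for one fixed $\kappa$. This is clear when $|I|\le2M(t_0)/\kappa$, so we assume the opposite.

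We first show that the two pairs are close on $I$. Let $p=\vr_1-\vr_2$ and $z=c_1-c_2$, taken at the midpoint $t^*$ of $I$. Then
\[
\pi(t^*)=\pi(t_0)+\tfrac12|I|\big(p+O(W)\big),\qquad\xi(t^*)=\xi(t_0)+\tfrac12|I|\big(z+O(W)\big).
\]
Let $F^\sharp=F_1(t^*)$ where $p>0$, and $F^\sharp=F_2(t^*)$ elsewhere. By \eqref{eq:onesided}, $p\,(\pi-F^\sharp\xi)(t^*)\le|p|\Lambda$. Dividing by $|I|/2$, we get
\[
p^2-F^\sharp pz\le K(\kappa+W).
\]
Since $-\Delta z+(\lb+\vr_1)z=-c_2p$, it follows that $\lb\int z^2\le-\int c_2pz\le K\kappa$, and then $\int p^2\le K\kappa$. The bounded function $\phi=W+|p|+|z|$ thus satisfies $\int\phi\le K\kappa^{1/2}$. The complement of $\Omega'=\{\phi\le\kappa^{1/4}\}$ has measure at most $K\kappa^{1/4}$.

We now freeze the coefficients. Let $(\vr^*,c^*)=(\vr_1,c_1)(t^*)$ and $F^*=\min\big(f_M,(1+\vr^*)/c^*\big)\ge f_0$. The map $(\vr,c)\mapsto\min(f_M,(1+\vr)/c)$ is Lipschitz, and it sends $(\vr_i,c_i)$ to $F_i$ when $\vr_i>0$. Hence \eqref{eq:onesided} gives
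\begin{equation}\label{eq:frozen}
\dot\pi\,(\pi-F^*\xi)\le\big(\Lambda+K\kappa^{1/4}M(t_1)\big)|\dot\pi|\qquad\text{a.e.\ on }\Omega'\times I .
\end{equation}
Set $\xi'=\xi-\xi(t_0)$, $\pi'=\pi-\pi(t_0)$ and $A=\lb+\vr^*-\Delta$. On $I$ we have $(\lb-\Delta)\xi'+\int_{t_0}^t(\vr_1\dot\xi+c_2\dot\pi)=0$. Integrating by parts in time,
\[
A\xi'+c^*\mathbf 1_{\Omega'}\pi'=g,\qquad|g|\le K(\phi+\mathbf 1_{\Omega\setminus\Omega'})M(t_1).
\]
Take $a=c^*F^*\mathbf 1_{\Omega'}$, $v=\pi'/F^*$ and $\zeta=-A^{-1}(av)$. Then $|\xi'-\zeta|\le K\|g\|_{L^q}\le K\kappa^{1/(4q)}M(t_1)$. By \eqref{eq:frozen}, Lemma~\ref{lm:sko} applies with $K\big(M(t_0)+\kappa^{1/(4q)}M(t_1)\big)$ in place of $\Lambda$. Together with \eqref{eq:pixi}, this gives
\[
M(t_1)\le KM(t_0)+K\kappa^{1/(4q)}M(t_1),
\]
and we conclude by fixing $\kappa$ small.
\end{proof}

\step{Fifth step. Stability in the whole space.}
The number of intervals used above grows with $|\Omega|$. In $\R^N$ we rely instead on a dissipation, which comes from the decay of the nutrient.

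\begin{lemma}\label{lm:whole}
Assume \eqref{as:ne}. If two monotone pairs satisfy $F_i\ge f_m$ and $|\max_xu_i|\le\gamma\omega$, then $|\xi|+|\pi|\le K\gamma\omega$.
\end{lemma}

\begin{proof}
Here $c_i\ge c_m$ and $1+\vr_i=F_ic_i$. Mollifying $F_i$ in time changes $(\vr_i,c_i)$ arbitrarily little in $L^1(0,T)$, uniformly in $y$. We may thus assume that $F_i$ and $c_i$ are smooth in $t$. Fix $\tau\le T$ and set
\[
\Lambda=\gamma+\int_0^\tau\sup_y\frac{|\xi|+|\pi|}\omega\,dt .
\]
By Gronwall's lemma, it suffices to prove that $|\xi|+|\pi|\le K\Lambda\omega$ on $[0,\tau]$.

{\em (a) The nutrient as a clock.} Let $C_i=\int_0^tc_i$ and $P_i=\int_0^t(1+\vr_i)$. For each $y$, the relation $P_i=\Phi_i(C_i)$ defines a convex function $\Phi_i$ on $[0,C_i(\tau)]$, with $\Phi_i'(C_i)=F_i$. We claim that
\begin{equation}\label{eq:Phi}
|\Phi_1-\Phi_2|\le K\Lambda\omega\qquad\text{on their common domain.}
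\end{equation}
Set $\psi_i=u_i-rC_i+dP_i$. This function is nondecreasing in time by \eqref{eq:dp1}, and $|\psi_1-\psi_2|\le K\Lambda\omega$ by \eqref{eq:L}. Let $C_1(s)=C_2(t)$ with $s,t\le\tau$. Starting from a maximum point of $u_1(\cdot,s)$, and using \eqref{eq:dp1} if $t\ge s$ or \eqref{eq:dp2} if $t<s$, we find $x'$ such that
\[
-\gamma\omega\le\psi_1(x',t)+r(x')C_1(s)-d(x')P_1(s)+K(s-t)^2 .
\]
Since $u_2\le\gamma\omega$, we also have $\psi_1(x',t)\le K\Lambda\omega-r(x')C_2(t)+d(x')P_2(t)$. Moreover $c_m^2(s-t)^2\le\xi(t)^2\le2c_B\int_0^t|\xi|\le K\Lambda\omega$. Hence $P_1(s)-P_2(t)\le K\Lambda\omega$, and \eqref{eq:Phi} follows by symmetry.

For each $y$, let $j$ be an index for which $C_j(\tau)$ is largest, and set $\Phi=\Phi_j$. By \eqref{eq:Phi}, $|\pi|\le f_M|\xi|+K\Lambda\omega$. It remains to bound $\xi$.

{\em (b) A linear equation.} For $0\le\vt\le1$, set $C_\vt=\vt C_1+(1-\vt)C_2$, $c_\vt=\dot C_\vt$ and $F_\vt=\Phi'(C_\vt)$. Then $F_\vt$ is nondecreasing in time and $c_\vt$ is nonincreasing. Define $E$ by $E(0)=0$ and
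\[
\dot E=c_1\p_t\big[(\Phi_1-\Phi)(C_1)\big]-c_2\p_t\big[(\Phi_2-\Phi)(C_2)\big].
\]
By \eqref{eq:Phi} and the monotonicity of $c_i$, we have $|E|\le K\Lambda\omega$. Since $\vr_1c_1-\vr_2c_2=\int_0^1\p_\vt(F_\vt c_\vt^2-c_\vt)\,d\vt+\dot E$, the difference of the nutrient equations is
\[
(b-\Delta)\dot\xi+\nu\xi+\dot E=0,\qquad b=\lb-1+2\int_0^1F_\vt c_\vt\,d\vt\ge\lb,\qquad\nu=\int_0^1c_\vt\dot F_\vt\,d\vt\ge0 .
\]
We have $\int_0^\tau(\nu+|\dot b|)\,dt\le K$, and the dissipation is
\begin{equation}\label{eq:diss}
\nu-\frac{\dot b}2=-\int_0^1F_\vt\dot c_\vt\,d\vt\ge\frac{f_m}2\big(|\dot c_1|+|\dot c_2|\big).
\end{equation}
Let $\zeta=(b-\Delta)^{-1}E$ and $\chi=\xi+\zeta$. Then $|\zeta|\le K\Lambda\omega$, $\chi(0)=0$, and
\begin{equation}\label{eq:chi}
(b-\Delta)\dot\chi=-\nu\xi-\dot b\,\zeta .
\end{equation}

If $C_\vt(t')=C_j(t)$, then $c_m|t'-t|\le|\xi(t)|$, so that $|\xi(t')|\le K|\xi(t)|$. The change of variables $t'\mapsto t$ therefore gives $\int_0^\tau\nu|\xi|\,dt\le K\int_0^\tau|\xi|\dot F_j\,dt$. We introduce
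\[
S(y)=\Lambda\omega+\int_0^\tau|\chi|(\dot F_1+\dot F_2)\,dt,\qquad V(y)=\int_0^\tau\big(|\dot\chi|+|\nabla\dot\chi|\big)\,dt .
\]
The right hand side $g$ of \eqref{eq:chi} satisfies $\int_0^\tau|g|\,dt\le KS$. Also $|\dot\chi|\le\G|g|$ and $\dot\chi=\G(g-(b-\lb)\dot\chi)$. As $\xi$ and $\zeta$ are bounded, so is $V$, and
\begin{equation}\label{eq:VS}
|\chi|+|\nabla\chi|\le V,\qquad V\le k*S,\qquad S\le K(V+\Lambda\omega).
\end{equation}
Here $k\ge0$ is built from the kernel of $\G$ and its gradient, and $\int k\,e^{\kappa_0|y|}dy<\infty$ for some $\kappa_0\in(0,1]$.

{\em (c) Energy estimate.} Let $y_0\in\R^N$ and $0<\kappa\le\kappa_0$. Let $w$ be the probability density proportional to $e^{-\kappa|y-y_0|}$, and let $\|\cdot\|$ be the norm of $L^2(w\,dy)$. By \eqref{eq:VS}, $\|V\|\le K\|S\|$, with $K$ independent of $\kappa$. Multiplying \eqref{eq:chi} by $w\chi$, we get
\[
\frac12\frac d{dt}\int w\big(|\nabla\chi|^2+b\chi^2\big)+\int w\Big(\nu-\frac{\dot b}2\Big)\chi^2=-\int\chi\,\nabla w\cdot\nabla\dot\chi+\int w\,(\nu-\dot b)\,\zeta\chi .
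\]
With \eqref{eq:diss}, this gives
\begin{equation}\label{eq:D}
D:=\int_0^\tau\!\!\int w\chi^2\big(|\dot c_1|+|\dot c_2|\big)\le K\kappa\|V\|^2+K\Lambda\|\omega\|\,\|V\| .
\end{equation}

{\em (d) The dissipation controls $S$.} Let $\langle\cdot\rangle_h$ denote the average over the ball of center $y$ and radius $h\le1$. Differentiating \eqref{eq:mono} gives $(\lb-1+2F_ic_i-\Delta)|\dot c_i|=c_i^2\dot F_i$. By comparison, $|\dot c_i|\ge c_m^2(K-\Delta)^{-1}\dot F_i$, and thus $\langle\dot F_i\rangle_h\le Kh^{-N}|\dot c_i|$. By Fubini's theorem,
\[
\int_0^\tau\!\!\int w\,\langle\chi^2\rangle_h\,\dot F_i\le Kh^{-N}D .
\]
Since $|\nabla\chi|\le V$, we have $|\chi|\le\langle\chi^2\rangle_h^{1/2}+hV_h$, where $V_h$ is an average of translates of $V$ by vectors of length at most $h$. In particular $\|V_h\|\le K\|V\|$. The Cauchy-Schwarz inequality now yields
\[
\|V\|\le K\|S\|\le K\Lambda\|\omega\|+Kh\|V\|+Kh^{-N/2}\sqrt D .
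\]
We insert \eqref{eq:D}, fix $h$ small, and then fix $\kappa$ small. This gives $\|V\|\le K\Lambda\|\omega\|$. Hence $\int_{B(y_0,1)}V\le K\Lambda\omega(y_0)$ for every $y_0$.

Finally, \eqref{eq:VS} gives $V\le Kk*V+K\Lambda\omega$. Write $k=k_1+k_2$, with $k_1$ bounded and compactly supported, and $\int k_2(1+|y|)\,dy$ small. Then $\sup(V/\omega)\le K\Lambda+\frac12\sup(V/\omega)$. Therefore $|\xi|\le V+|\zeta|\le K\Lambda\omega$.
\end{proof}

\step{Sixth step. Proof of Theorem~\ref{th:2}.}
(i) Take two monotone pairs with property $(P_\gamma)$. Evaluating \eqref{eq:L} at the traits provided by $(P_\gamma)$, we obtain \eqref{eq:onesided} with $\Lambda=K\gamma+K\int_0^\tau\sup_y(|\xi|+|\pi|)\,dt$. Lemma~\ref{lm:bdd} and Gronwall's lemma give $|\xi|+|\pi|\le K\gamma$. Then \eqref{eq:stab} follows from \eqref{eq:L} and \eqref{eq:interp}. We apply it to the pairs of Lemma~\ref{lm:gen}. The case $\gamma=0$ gives uniqueness. Existence and the error estimate follow as in the fourth step of Section~\ref{sec:limit}.

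(ii) Since $\vr_\e\ge\vr_m$, Lemma~\ref{lm:est} gives $|\max_xU_\e|\le K\de$. By \eqref{eq:L}, the pair of Lemma~\ref{lm:sharp} satisfies $|U[\bar\vr,\bar c]-U[\vr_\e,c_\e]|\le K\e$. So Lemma~\ref{lm:whole} applies to the pairs attached to $\e$ and $\e'$, with $\gamma=K(\de+\delta_{\e'})+\eta_\e+\eta_{\e'}$. As before, this gives \eqref{eq:stab}, existence and \eqref{eq:rate}.

For uniqueness, note that $\max_xu^0=0$. For any solution of the limiting problem, the function $F$ of Lemma~\ref{lm:gen} is therefore at least $f_m$. Then $\vr\ge\vr_m$ and $\max_xu=0$, and Lemma~\ref{lm:whole} applies with $\gamma=0$.

For optimality, take $\X=[0,1]$, $\sigma=0$, $r=2-x$, $d=1$, $c_B=2$, $\vr_M=3$, $\lb=9$ and $u^0_\e=u^0=0$. Then \eqref{as:ne} holds, $\eta_\e=0$, and $u=-x\int_0^tc$. At time $T$ we get $\vr_m\le\vr_\e\le K\e\exp(\sup_x|u_\e-u|/\e)$, so that $\sup_x|u_\e-u|\ge\de-K\e$.

(iii) By elliptic regularity, the functions $\int_0^tc_\e$ are uniformly Lipschitz in $(y,t)$. They converge locally uniformly along a subsequence. The same is then true of $\int_0^t\bar c$ for the pairs of Lemma~\ref{lm:gen}. These pairs are admissible and have bounded variation. By Lemma~\ref{lm:HJ} and \eqref{eq:interp}, they form a Cauchy sequence in $L^2(0,T)$, locally uniformly in $y$. We pass to the limit as before.

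The monotone structure of the limit is given by Lemma~\ref{lm:gen}. The fifth step of Section~\ref{sec:limit} applies without change. \qed

\section{Conclusion and perspectives}\label{sec:concl}

For the parabolic coupling, the only structural property needed is that competition lowers the growth rate. The elliptic coupling is different, and Theorem~\ref{th:2} is false for general growth rates satisfying \eqref{as:R}. Indeed, take $\Omega=\R^N$, $\X=[0,1]$, $\sigma=0$, $\lb=1$, $c_B=6$ and $R=4-c-\vr$. Both $(n,c)=(1,3)$ and $(n,c)=(2,2)$ are stationary solutions, and both correspond to $u^0=0$. A family which alternates between them does not converge.

Three questions on the elliptic coupling are not settled here. In the example above $\p_cR<0$, and we do not know whether convergence holds for all growth rates with $\p_cR>0$. In the whole space with extinction, we have proved strong compactness but not uniqueness. Finally, the exponent $1/4$ in Theorem~\ref{th:2}(i) comes from the discretization in \eqref{eq:up} and the passage from $L^2$ to $L^1$ in time, and we do not expect it to be optimal.

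\end{document}
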